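# Exact large-time asymptotics for a collisionless gas in a bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term of the deviation from equilibrium for free transport with stochastic walls, in any bounded $C^1$ domain of dimension $d\ge2$. For the general diffuse walls of Lods and Mokhtar-Kharroubi, this replaces their bound $o(t^{-N})$ by an explicit profile with error $O(t^{-N-1})$ and removes their high-frequency hypothesis. For Maxwell and Cercignani–Lampis walls we obtain the exact order $t^{-d}$, with an explicit profile and error $O(t^{-d-1})$. We also prove the merging rate $t^{-d-1}$ predicted by Bernou and Fournier, and show that it is sharp.

## 1. Setting and previous results

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be bounded and open, with $C^1$ boundary, diameter $D$, outward normal $n$ and surface measure $\pi$. Let $m$ be a locally finite, orthogonally invariant measure on $\mathbb R^d$ with $m(\{0\})=0$. Equip $\Gamma_\pm=\{(x,v):x\in\partial\Omega,\ \pm v\cdot n(x)>0\}$ with $d\mu=|v\cdot n|\,\pi(dx)m(dv)$. We study
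$$\partial_tf+v\cdot\nabla_xf=0,\qquad f|_{\Gamma_-}=H(f|_{\Gamma_+}),$$
$$H\psi(x,v)=(1-a(x))\,\psi\big(x,v-2(v\cdot n)n\big)+a(x)\int_{u\cdot n>0}k(x,v,u)\psi(x,u)\,u\cdot n\;m(du).$$
Here $0<a_0\le a\le1$, $k\ge0$ and $\int_{v\cdot n<0}k(x,v,u)|v\cdot n|\,m(dv)=1$.

Thus a particle $\xi_t$ moves freely in $\Omega$. At the wall it has a *diffuse* collision with probability $a(x)$, and a specular one otherwise. If $\xi_0$ has density $f$, then $\xi_t$ has density $U(t)f$. Expanding in the number of collisions gives the usual series for the solution semigroup $U$ [LM, §3].

We use the following notation.

- $\|\cdot\|$ is the norm of $L^1=L^1(dx\,m(dv))$, and $\langle f\rangle=\int f$. "Density" means probability density unless the context says otherwise.
- $X_p$ is $L^1$ with weight $\max(1,|v|^{-p})$.
- $t_\pm(x,v)=\inf\{s>0:x\pm sv\notin\Omega\}\le D/|v|$, and $\tau=t_+|_{\Gamma_-}$.
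- $M_0:L^1(\Gamma_-)\to L^1(\Gamma_+)$ is transport along one flight, and $P=HM_0$.

**General diffuse walls.** Lods and Mokhtar-Kharroubi [LM, Theorem 1.3] take $a\equiv1$ and assume:

1. $H$ is bounded into $L^1(\Gamma_-,\max(1,|v|^{-N_H-1})d\mu)$, with $N_H$ an integer;
2. $HM_0H$ is weakly compact;
3. $M_0H$ (equivalently $P$) is irreducible;
4. a power of the Laplace-transformed boundary operator is integrable in norm along vertical lines.

They prove $\|U(t)f-\langle f\rangle\Psi\|=o(t^{-N_H})$ for $f\in X_{N_H+1}$, where $\Psi$ is the invariant density. They verify hypothesis 4 for $C^{1,\alpha}$ domains with $\alpha>1/2$, absolutely continuous $m$, and suitably differentiable kernels.

**Physical walls.** The rate $t^{-d}$ was observed numerically in [TAG] and proved in spherically symmetric domains in [KLT, K]. Without symmetry, the best bounds I know are the following, for suitable data.

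| Setting | Distance to equilibrium | Distance between two solutions with few slow particles |
|---|---|---|
| Isothermal Maxwell, $C^2$ [BF] | $t^{-d}\log^2t$ | $t^{-d-1}$ predicted |
| Maxwell, $C^2$, $d=2,3$ [B1] | $t^{-d}\log^{d+1}t$ | $t^{-d-1}\log^{d+2}t$ |
| Cercignani–Lampis, $C^2$, $d=2,3$ [B2] | $t^{-d+\varepsilon}$ | $t^{-d-1+\varepsilon}$ |
| Isothermal diffuse, smooth strictly convex, $d=3$ [JK] | $t^{-3}\log^2t$ for moments in $L^\infty_x$ | $t^{-4}\log^2t$ |

## 2. Results

Call $\omega:[0,\infty)\to(0,\infty)$ *admissible* if it is nonincreasing and integrable, $\omega(t+1)/\omega(t)\to1$, and
$$\lim_{L\to\infty}\limsup_{n\to\infty}\sum_{j=L}^{n-L}\frac{\omega(j)\omega(n-j)}{\omega(n)}=0.$$
Then $\omega*\omega\le C\omega$ on the integers. Examples are $(1+t)^{-p}$ with $p>1$, and $e^{-ct^\gamma}$ with $0<\gamma<1$. Put $\bar\omega(t)=\sum_{j\ge0}\omega(t+j)$.

We treat two classes of walls.

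**Class A.** Here $a\equiv1$, $P$ is irreducible, and $H(M_0H)^j$ is weakly compact for some $j\ge1$. Moreover, for some admissible $\omega$ and a.e. $(x,u)$,
$$\int_{v\cdot n<0,\ |v|<D/t}k(x,v,u)|v\cdot n|\,m(dv)\le C\omega(t)\qquad(t>0).$$

**Class B.** Here $\Omega$ is connected, $m$ is Lebesgue measure, $a\ge a_0$ is measurable, and $k$ is the Cercignani–Lampis kernel [CL]. This means that the outgoing velocity is $v=W'-|W''|n(x)$, where $W=(W',W'')\in T_x\partial\Omega\times\mathbb R^2\simeq\mathbb R^{d+1}$ is Gaussian with
$$\text{mean }\big((1-r_\parallel)u_\parallel,\ \sqrt{1-r_\perp}\,|u_\perp|,\ 0\big),\qquad\text{covariance }\Sigma=\theta\,\mathrm{diag}\big(r_\parallel(2-r_\parallel)I_{d-1},\ r_\perp I_2\big).$$
The function $(\theta,r_\perp,r_\parallel)$ on $\partial\Omega$ is measurable, with values in a compact subset of $(0,\infty)\times(0,1]\times(0,2)$. Maxwell's wall is the case $r_\perp=r_\parallel=1$. In class B we set $\omega(t)=(1+t)^{-d-1}$.

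Let $S(t)$ be the semigroup in which particles are removed at their first diffuse collision. For $a\equiv1$ it is $S(t)f(x,v)=f(x-tv,v)1_{t_->t}$. Let $q(x,w)$ be the product of the factors $1-a$ over the collisions, during time $(0,1]$, of the billiard trajectory from $(x,w)$. Then
$$\sigma_f(t):=\|S(t)f\|=\int|f(x,v)|\,q(x,tv),\qquad q(x,w)\le(1-a_0)^{\lfloor|w|/D\rfloor}\le Ce^{-c|w|}.\tag{1}$$
In particular $\sigma_f(t)\downarrow0$. Define
$$\mathcal E_f(t)=\sum_{0\le j\le t}\omega(t-j)\,[\sigma_f(j)-\sigma_f(t)]+\bar\omega(t)\sigma_f(t).$$
By (1), this is a seminorm in $f$.

**Theorem 1.** *For a wall of class A or B there is a unique invariant density $\Psi$. There is a constant $C$ such that, for all $t\ge0$ and all $g\in L^1$ with $\langle g\rangle=0$,*
$$\|U(t)g\|\le C\sum_{0\le j\le t}\omega(t-j)\,\sigma_g(j),\tag{2}$$
$$\big\|U(t)g-\big(S(t)g-\langle S(t)g\rangle\Psi\big)\big\|\le C\,\mathcal E_g(t).\tag{3}$$

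We apply this to $g=f-\langle f\rangle\Psi$, for which $U(t)g=U(t)f-\langle f\rangle\Psi$. Up to the error in (3), the deviation is the part of $g$ that has had no diffuse collision, minus the multiple of $\Psi$ that restores zero mass.

**Theorem 2 (general diffuse walls).** *Let $a\equiv1$ and assume hypotheses 2 and 3 of [LM]. Suppose $H$ is bounded into $L^1(\Gamma_-,\max(1,|v|^{-p})d\mu)$ for a real $p\ge2$. Then, for $f\in X_p$,*
$$\big\|U(t)f-\langle f\rangle\Psi+\langle f\rangle\big(1_{t_->t}-\sigma_\Psi(t)\big)\Psi\big\|\le C(1+t)^{-p}\|f\|_{X_p}.$$
*Consequently*
$$\|U(t)f-\langle f\rangle\Psi\|=2|\langle f\rangle|\,\sigma_\Psi(t)+O(t^{-p}),\qquad\sigma_\Psi(t)=\int_{t_->t}\Psi=o(t^{1-p}).$$

Taking $p=N_H+1$ covers every case in which [LM] gives a rate ($N_H\ge1$). It identifies their $o(t^{-N_H})$ term up to $O(t^{-N_H-1})$, without hypothesis 4.

**Theorem 3 (physical walls).** *Consider a wall of class B. Let $f\in L^1$ and $g=f-\langle f\rangle\Psi$.*

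**(i)** *If $f$ is bounded on $\{|v|\le\delta\}$ for some $\delta>0$, then $\|U(t)g\|=O(t^{-d})$ and the left side of (3) is $O(t^{-d-1})$.*

**(ii)** *We have $\sigma_\Psi(t)\asymp t^{-d}$. If $f\in X_d$, then $\|U(t)g\|=2|\langle f\rangle|\sigma_\Psi(t)+o(t^{-d})$.*

**(iii)** *Declare grazing collisions diffuse, so that the motion is defined from every state with $v\ne0$. Then Theorem 1 holds for finite signed measures, in total variation. In particular*
$$\|U(t)(\delta_{(x,v)}-\delta_{(x',v')})\|\le C\big(1+|v|^{-1}+|v'|^{-1}\big)^{d+1}(1+t)^{-d-1}.$$

**(iv)** *Let $\theta$ be constant and $M(v)=(2\pi\theta)^{-d/2}e^{-|v|^2/2\theta}$. If $f$ is as in (i) and $f(x,v)\to f_0(x)$ as $v\to0$ for a.e. $x$, then*
$$\lim_{t\to\infty}t^d\|U(t)g\|=\int_\Omega A|g_0|\,dx+\Big|\int_\Omega Ag_0\,dx\Big|,$$
*where $g_0=f_0-\langle f\rangle M(0)/|\Omega|$ and $A(x)=\int q(x,w)\,dw$.*

*If instead $|f|\le CM$, then for every $\vartheta<1/(2\theta)$,*
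$$\int e^{\vartheta|v|^2}\operatorname*{ess\,sup}_x|U(t)g(x,v)|\,dv=O(t^{-d}).\tag{4}$$
*When $a=r_\perp=r_\parallel=1$, (4) holds for every bounded $f$ with $\int|v|\sup_x|f|\,dv<\infty$.*

**(v)** *Let $a=r_\perp=r_\parallel=1$, and suppose $g$ vanishes for $|v|<\delta$. Put*
$$F(s,x)=\int_{u\cdot n>0}U(s)g(x,u)\,u\cdot n\,du,\qquad b(x)=k(x,0)\int_{w\cdot n<0,\ \tau(x,w)>1}|w\cdot n|\,dw>0.$$
*Then, with integrals over $(0,\infty)\times\partial\Omega$,*
$$\lim_{t\to\infty}t^{d+1}\|U(t)g\|=\iint b|F|+\Big|\iint bF\Big|.$$
*The limit is positive unless the wall flux $F$ vanishes identically.*

For example, take a convex vessel with an isothermal, purely diffuse Maxwell wall. Then $A\equiv|\Omega|$, and every density $f$ vanishing near $v=0$ satisfies
$$\|U(t)f-\Psi\|\sim2|\Omega|\,(2\pi\theta)^{-d/2}\,t^{-d}.$$

Part (iii) is the estimate predicted in [BF, §1.2]. Part (ii) sharpens the rate $O(t^{-d+\delta})$ for $f\in X_d$, which [LM] obtain only conditionally on a conjecture. The constants $C$ come from compactness and are not explicit.

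**Credit for the method.** Renewal equations were applied to this problem, in the ball, in [AG]. Treating particles far from their next collision as a defect in a contraction estimate appears in [B1, JK], where the defect is controlled by Lyapunov weights. We control it by Duhamel's formula. This gives a defective renewal inequality and loses no logarithm. Estimate (3) is analogous to the expansions of operator renewal theory [S, G]; see [I] for countable Markov chains.

## 3. Proof of Theorem 1 from two operator estimates

Put $K(t)=U(t)-S(t)\ge0$ and $\Pi f=\langle f\rangle\Psi$. Sections 4 and 5 prove the following.

**Proposition 4.** *In classes A and B, $U$ preserves mass and has a unique invariant density $\Psi$. We have $U(t)\to\Pi$ strongly, and*
$$\sigma_{K(s)f}(t)\le C_0\,\omega(t)\,\|K(s)|f|\|\qquad(0\le s\le1,\ t\ge0),\tag{5}$$
$$\|(U(t)-\Pi)K(1)\|_{L^1\to L^1}\to0\qquad(t\to\infty).\tag{6}$$

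No rate is needed in (6). We also use a lemma of a classical type, compare [CNW].

**Lemma 5.** *Let $\alpha_0=0$, $0\le\alpha_n\le C_1\omega(n)$ and $\sum\alpha_n\le\frac12$. Then $R=\sum_{i\ge0}\alpha^{*i}$ satisfies $R_n\le C\omega(n)$.*

*Proof.* We have $\sum R_n\le2$, and $R_n=\sum_{j=1}^n\alpha_jR_{n-j}$ for $n\ge1$. Let $B_n=\max_{j\le n}R_j/\omega(j)$. For $n>2L$, splitting the sum at $L$ and $n-L$ gives
$$\frac{R_n}{\omega(n)}\le B_n\Big[\frac{\omega(n-L)}{2\omega(n)}+C_1\sum_{j=L}^{n-L}\frac{\omega(j)\omega(n-j)}{\omega(n)}\Big]+2C_1\frac{\omega(n-L)}{\omega(n)}.$$
For a suitable $L$ and all large $n$, the right side is at most $\frac34B_n+4C_1$. Hence $(B_n)$ is bounded. ∎

**Proof of (2).** Write $U,S,K$ for the operators at time $1$, and put $x_n=\|U^ng\|$. We have
$$U^n-S^n=\sum_{i<n}S^{n-1-i}KU^i=\sum_{i<n}U^{n-1-i}KS^i.\tag{7}$$
Fix an integer $L$ with $2C_0\bar\omega(L)\le\frac14$. By (6) and the second sum in (7), there is an integer $L'\ge1$ with $\|(U^{L'}-\Pi)(U^L-S^L)\|\le\frac14$. Put $n_0=L+L'$. Since $\langle g\rangle=0$,
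$$x_{n+n_0}=\|(U^{L'}-\Pi)U^LU^ng\|\le\tfrac14x_n+2\|S^LU^ng\|.$$
The first sum in (7), together with (5), now gives
$$x_{n+n_0}\le\tfrac14x_n+2\sigma_g(n)+2C_0\sum_{i<n}\omega(L+n-1-i)\,x_i.$$

Thus $x\le y+\alpha*x$, where:

- $\alpha_{n_0}=\frac14$, $\alpha_{n_0+1+i}=2C_0\omega(L+i)$ for $i\ge0$, and $\alpha_n=0$ for $n<n_0$;
- $y_n=\|g\|$ for $n<n_0$, and $y_n=2\sigma_g(n-n_0)$ otherwise.

Lemma 5 applies to $\alpha$, and $y\le C\,\omega*\sigma_g$. By induction $x\le R*y$, so $x\le C\,\omega*\omega*\sigma_g\le C\,\omega*\sigma_g$. Noninteger times follow because $U(t)$ is a contraction and $\omega(t)\le C\omega(t+1)$. ∎

**Proof of (3).** Let $\nu=K(1)\Psi/\|K(1)\Psi\|$. By (5), $\sigma_\nu\le C_0\omega$. Put $r(t)=U(t)\nu-\Psi$. Applying (2) to $h-\langle h\rangle\nu$ shows that
$$\sigma_h\le B\omega\quad\Longrightarrow\quad\|(U(t)-\Pi)h-\langle h\rangle r(t)\|\le CB\,\omega(t).\tag{8}$$
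By (5), this applies to $h=U(s)\nu=S(s)\nu+K(s)\nu$, uniformly in $s\in[0,1]$. Since $r(t)\to0$, we get
$$\|r(t+s)-r(t)\|\le C\omega(t)\quad(0\le s\le1),\qquad\|r(t)\|\le C\bar\omega(t).\tag{9}$$

Fix $t$. For integers $0\le i\le t$ put
$$s_i=\min(1,t-i),\qquad h_i=K(s_i)S(i)g,\qquad\beta_i=\sigma_g(i)-\sigma_g(i+s_i)=\|K(s_i)S(i)|g|\|.$$
Then $\|h_i\|\le\beta_i$, and $\sigma_{h_i}\le C_0\beta_i\omega$ by (5). Telescoping gives
$$K(t)g=\sum_iU(t-i-s_i)h_i,\qquad\sum_i\langle h_i\rangle=-\langle S(t)g\rangle.$$
The function inside the norm in (3) equals $(I-\Pi)K(t)g$. By (8) and (9), it differs from
$$\sum_i\langle h_i\rangle r(t-i)=\sum_i\langle h_i\rangle[r(t-i)-r(t)]-\langle S(t)g\rangle r(t)$$
by at most $C\sum_i\beta_i\omega(t-i)$ in norm. Hence
$$\|(I-\Pi)K(t)g\|\le C\sum_{i\le t}\beta_i\big[\omega(t-i)+\|r(t-i)-r(t)\|\big]+C\bar\omega(t)\sigma_g(t).\tag{10}$$
By (9), the bracket is at most $C\sum_{j=0}^i\omega(t-j)$. Exchanging the sums and using $\sum_{j\le i\le t}\beta_i=\sigma_g(j)-\sigma_g(t)$ gives (3). ∎

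## 4. Proof of Proposition 4 from three properties of the wall

We use three standard facts about $C^1$ domains. For the first two see [LM, §§2.2, 6.1].

**(G1)** For $z=(x,v)\in\Gamma_-$ and $0<s<\tau(z)$, the map $(z,s)\mapsto(x+sv,v)$ carries $d\mu\,ds$ to $dx\,m(dv)$. Up to null sets, one flight is a $\mu$-preserving bijection $\Gamma_-\to\Gamma_+$.

**(G2)** For each $x\in\partial\Omega$ and a.e. inward unit vector $e$, the flight from $(x,e)$ ends transversally at a point $x'$, and $de=|e\cdot n(x')|\,|x'-x|^{1-d}\pi(dx')$.

**(G3)** For each $\eta>0$ there is $\ell_\eta>0$ such that $\tau(x,v)\ge\ell_\eta/|v|$ whenever $v\cdot n(x)\le-\eta|v|$. This is the uniform cone property.

Let $T_n$ be the time of the $n$-th diffuse collision. Let $Y_n$ and $Z_n$ be its incoming and outgoing states, $v_n$ its outgoing velocity, and $\Delta_n=T_{n+1}-T_n$. Under $\mathbf P_y$ we start with $T_1=0$ and $Y_1=y$. Under $\mathbf P_\psi$, $Y_1$ has density $\psi$. By (G1), absolute continuity of the law of the state is preserved by flights and collisions, so null sets of states can be discarded.

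Section 5 proves the following properties, uniformly over all densities $\psi$ on $\Gamma_+$.

**(I)** $P$ is irreducible.

**(R)** There is an a.s. finite random index $N\ge2$, with $\{N=n\}$ determined by the path from $Z_1$ to $Y_n$, such that $\mathbf E_\psi T_N\le C$ and the laws of $Z_N$ form a relatively weakly compact subset of $L^1(\Gamma_-)$.

**(T)** $\mathbf P_\psi(\exists n:\ T_n\le1,\ \Delta_n>t)\le C\omega(t)$.

**Step 1: no explosion, and proof of (5).** By (R) and Dini's theorem,
$$\sup_\psi\mathbf E_\psi\varphi_i(Z_N)\to0\quad\text{whenever the }\varphi_i\text{ are bounded and }\varphi_i\downarrow0\text{ a.e.}\tag{11}$$
So $\mathbf P_\psi(\tau(Z_N)>\delta)\ge\frac12$ for some $\delta>0$ and all $\psi$. Hence $\mathbf E_ye^{-T_{N+1}}\le\kappa<1$ for a.e. $y$. Restarting at collision $N+1$ and iterating gives $T_n\to\infty$ a.s. Thus $U$ preserves mass. If $N$ is deterministic, the iteration gives $\mathbf E_\psi e^{-T_{iN+1}}\le\kappa^i$, and therefore
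$$\mathbf E_\psi\#\{n:T_n\le1\}\le C.\tag{12}$$
So far we have used only (R).

For a density $f$, $\|S(t)K(s)f\|$ is the probability of at least one diffuse collision in $[0,s]$ and none in $(s,s+t]$. Condition on $\{T_1\le s\}$, which has probability $\|K(s)f\|$. The path after $T_1$ then has law $\mathbf P_\psi$ for some $\psi$, so (T) gives (5). For general $f$, use $|K(s)f|\le K(s)|f|$.

**Step 2: the invariant density.** Let $Q\psi$ be the law of $Y_N$ under $\mathbf P_\psi$. It is a bounded linear function of the law of $Z_1$. Hence $Q^2\psi$ is a bounded linear function of the law of $Z_N$, and $Q^2$ is weakly compact. A weak cluster point of the Cesàro means of $Q^n\psi$ is a density $\psi_*$ with $Q\psi_*=\psi_*$.

Under $\mathbf P_{\psi_*}$, the path after $T_N$ has the law of the whole path. So for bounded $\varphi$,
$$\mathbf E\int_0^{T_N}[\varphi(\xi_{s+t})-\varphi(\xi_s)]\,ds=\mathbf E\int_{T_N}^{T_N+t}\varphi(\xi_s)\,ds-\mathbf E\int_0^t\varphi(\xi_s)\,ds=0.$$
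The measure $\mathbf E_{\psi_*}\int_0^{T_N}\delta_{\xi_s}ds$ is therefore invariant. It is finite by (R) and absolutely continuous by (G1). Normalizing it gives $\Psi$.

For an initial density $f$, let $J(t,z)\,dt\,d\mu$ be the expected number of departures from the wall. In the coordinates (G1), set $J(-s,z)=f(z,s)$. Then
$$U(t)f(z,s)=J(t-s,z),\qquad J(t,\cdot)=P\big[J(t-\tau(\cdot),\cdot)\big]\quad\text{for a.e. }t>0.$$
If $f$ is invariant, the first identity and Fubini's theorem show that $J$ does not depend on time. Thus
$$f(z,s)=\phi(z),\qquad\phi=P\phi,\tag{13}$$
where $P$ is extended to nonnegative functions by monotone convergence. Then $P$ preserves $L^1(\{\phi>0\})$, so $\phi>0$ a.e. by (I).

Every invariant density is therefore positive a.e. The positive and negative parts of a difference of two invariant densities are invariant, so $\Psi$ is unique.

**Step 3: smoothing in time.** This step replaces hypothesis 4 of [LM]. Consider three consecutive collisions, all diffuse, at points $x_0,x_1,x_2$. Condition on the time and incoming state of the first. We claim that the time and outgoing state of the third have a joint law absolutely continuous with respect to $dt\,d\mu$.

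Let $r_0e_0$ and $r_1e_1$ be the two intermediate velocities, with $|e_i|=1$. Write $m=m_0(dr)\otimes de$ in polar coordinates. By (G2), the law of $(r_0,r_1,x_1,x_2)$ is absolutely continuous with respect to $m_0\otimes m_0\otimes\pi\otimes\pi$. The elapsed time is
$$T=\frac{|x_1-x_0|}{r_0}+\frac{|x_2-x_1|}{r_1}.$$
This is a $C^1$ function of $x_1\in\partial\Omega\setminus\{x_0,x_2\}$. Its gradient is the tangential part of $e_0/r_0-e_1/r_1$. Given $(r_0,x_1,r_1)$, at most one inward direction $e_1$ makes this vanish. So the gradient is a.s. nonzero.

Off its critical set, a $C^1$ function pulls null sets back to null sets. Apply this for fixed $(r_0,r_1,x_2)$ and use Fubini's theorem: the law of $(T,x_2)$ is absolutely continuous with respect to $dt\,\pi(dx_2)$. The last outgoing velocity has a conditional density with respect to $m$, which proves the claim.

By (G1), this absolute continuity passes to all later collisions, and to $\xi_t$ on the event that the three collisions occur before $t$. Since $a\ge a_0$, three consecutive diffuse collisions occur a.s. Hence, for a.e. starting state in the interior or in $\Gamma_-$,
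$$\text{the mass of the singular part of the law of }\xi_t\text{ tends to }0.\tag{14}$$

**Step 4: proof of (6).** We use the following theorem of Pichór and Rudnicki [PR, Theorem 2], which was applied to collisionless gases in [LMR].

> Let $U$ be a stochastic $C_0$-semigroup on $L^1$ of a $\sigma$-finite space. Suppose that some $U(t_0)$, $t_0>0$, dominates a nonzero positive integral operator, and that there is exactly one invariant density $\Psi$, which is positive a.e. Then $U(t)f\to\langle f\rangle\Psi$ for every $f\in L^1$.

Our $U$ is strongly continuous, because $U(t)f$ differs from the solution with absorbing walls by at most $\int_{t_+\le t}|f|$. By (14), the absolutely continuous part of the transition kernel supplies the integral operator. So $U(t)\to\Pi$ strongly.

Combining this with (14), the function $\varphi_t(z)=\|U(t)\delta_z-\Psi\|$ decreases to $0$ for a.e. $z\in\Gamma_-$. For a density $f$, condition on $\{T_1\le1\}$ as in Step 1, and then on the path up to $T_N$. This gives
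$$\|(U(t)-\Pi)K(1)f\|\le\sup_\psi\big[2\,\mathbf P_\psi(T_N>t/2)+\mathbf E_\psi\varphi_{t/2}(Z_N)\big].$$
The right side tends to $0$ by (R) and (11). ∎

## 5. Verification of (I), (R) and (T)

### Class A

Property (I) is assumed. Since $\tau\le D/|v|$, we have $\mathbf P_y(\Delta_1>t)\le C\omega(t)$ for a.e. $y$.

Take $N=j+1$. The law of $Z_N$ is $H(M_0H)^j\psi$, and $\mathbf E_\psi T_N\le Cj\int\omega$. This proves (R), and hence (12). The probability in (T) is at most $C\omega(t)\,\mathbf E_\psi\#\{n:T_n\le1\}$, so (12) gives (T).

### Class B

We prove (T) and (R) uniformly for *every* incoming state $y$, including grazing ones. Note that $|v|=|W|$. If $\gamma$ is the density of $W$, then $k=\int_0^{2\pi}\gamma(v_\parallel,|v_\perp|\cos s,|v_\perp|\sin s)\,ds$. So $k$ is bounded, and is bounded below by a positive constant when $u$ and $v$ are bounded.

**A Gaussian estimate.** Let $\mathcal O=\{w:|w'|<|w''|,\ |w|<\ell_{1/2}\}$. This set is symmetric under $w\mapsto-w$, and $W\in\mathcal O$ implies $\Delta_1>1$ by (G3). Choose $\varepsilon>0$ such that $\mathcal O$ contains a ball of radius $3\varepsilon$. With $\zeta=\Sigma^{-1}\mathbf E_yW$,
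$$\gamma(w)+\gamma(-w)=c_y\,e^{-w\cdot\Sigma^{-1}w/2}\cosh(w\cdot\zeta).$$
Whatever $\zeta$ is, $\mathcal O$ contains a ball of radius $\varepsilon$ on which $|w\cdot\zeta|\ge\varepsilon|\zeta|$. Therefore
$$\sup_{|w|\le\varepsilon}\gamma(w)\le C\,\mathbf P_y(W\in\mathcal O)\le C\,\mathbf P_y(\Delta_1>1).\tag{15}$$

**Proof of (T).** We may assume $t\ge1$. By (1) and (15),
$$\mathbf P_y(\Delta_1>t,\ |v_1|\le\varepsilon)\le C\,\mathbf P_y(\Delta_1>1)\int_{\mathbb R^{d+1}}e^{-ct|w|}dw\le Ct^{-d-1}\mathbf P_y(\Delta_1>1).$$
By (1) and the Markov property at time $1$,
$$\mathbf P_y(\Delta_1>t,\ |v_1|>\varepsilon)\le Ce^{-c\varepsilon(t-1)}\mathbf P_y(\Delta_1>1).$$
So the probability in (T) is at most $C\omega(t)\,\mathbf E\#\{n:T_n\le1,\ \Delta_n>1\}$. At most one index $n$ has this property.

**Proof of (R).** Let $\mathcal F_n$ be the past up to and including $Z_n$. Specular collisions preserve speed, so $\mathbf E[\,|v_{n+1}|\mid\mathcal F_n]\le\kappa|v_n|+C$ for some $\kappa\in(0,1)$. By Jensen's inequality there are $R\ge\ell_{1/2}$ and $c>0$ such that, on $\{|v_n|>R\}$,
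$$\mathbf E[\,|v_{n+1}|\mid\mathcal F_n]\le|v_n|-1,\qquad\mathbf E\Big[\frac1{1+|v_{n+1}|}\,\Big|\,\mathcal F_n\Big]\ge\frac1{1+|v_n|}+\frac c{|v_n|}.\tag{16}$$

Let $N$ be the first $n\ge3$ such that $|v_{n-2}|\le R$ and there is no specular collision between $T_{n-1}$ and $T_n$. Put $\Lambda=\#\{n<N:|v_n|\le R\}$. We have
$$a_0\,\mathbf P(n<N,\ |v_n|\le R)\le\mathbf P(n<N\le n+2),$$
so $\mathbf E\Lambda\le2/a_0$. The first inequality in (16) shows that $|v_n|\le R$ infinitely often a.s. Hence $N<\infty$ a.s.

By (1), $\mathbf E[\Delta_n\mid\mathcal F_n]\le C/|v_n|$, so $\mathbf ET_N\le C\,\mathbf E\sum_{n<N}|v_n|^{-1}$. We split this sum into three parts.

- Terms with $|v_n|\le\varepsilon$ contribute at most $C\,\mathbf E\Lambda$. Indeed, $\{n<N\}$ is decided before $v_n$ is drawn, and (15) gives $\mathbf E_y[|W|^{-1}1_{|W|\le\varepsilon}]\le C\,\mathbf P_y(|W|\le R)$.
- Terms with $\varepsilon<|v_n|\le R$ contribute at most $\mathbf E\Lambda/\varepsilon$.
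- Terms with $|v_n|>R$ contribute at most $(1+\mathbf E\Lambda)/c$. To see this, sum the increments of $(1+|v_n|)^{-1}\in[0,1]$ over $n<\min(N,L)$. Use (16) when $|v_n|>R$ and the lower bound $-1$ otherwise, and let $L\to\infty$.

Thus $\mathbf E_yT_N\le C$. Next, summing over the possible values of $N-2$ gives, for $B\subset\Gamma_-$,
$$\mathbf P_y(Z_N\in B)\le\mathbf E_y\Lambda\cdot\sup_{x,\ |u|\le R}\mathbf P_{(x,u)}(\text{the next collision is diffuse},\ Z_2\in B).$$
For $|u|\le R$, consider the event
$$\{|v_1|\le1/\eta,\quad|v_2|\le1/\eta,\quad|v_1\cdot n(x)|\ge\eta|v_1|\}.$$
Its probability tends to $1$ as $\eta\to0$, uniformly in $(x,u)$. On this event the first flight has length at least $\ell_\eta$. By (G2) and the boundedness of $k$, its contribution to the supremum above is at most $C_\eta\,\mu(B\cap\{|v|\le1/\eta\})$. So the laws of $Z_N$ are absolutely continuous, uniformly integrable and tight. The Dunford–Pettis theorem gives (R).

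**Proof of (I).** Connectivity results of this kind go back to Evans [E]. Call $(x,x')\in\partial\Omega^2$ a *chord* if the open segment between the two points lies in $\Omega$ and is transversal at both ends. Chords form a symmetric set, which is open by (G3). By (G2), every boundary point is an end of a chord.

Suppose $P$ preserves $L^1(G)$, where $\mu(G)>0$. Let $B\subset\partial\Omega$ be the set of points at which flights from $G$ arrive with a non-null set of velocities. Then $\pi(B)>0$. Since $ak>0$, the set $G$ contains a.e. state of $\Gamma_-$ over $B$. So a.e. flight starting in $B$ ends in $B$.

Let $O\times O'$ be an open set of chords with $\pi(B\cap O)>0$. By (G2), $O'\subset B$ a.e., and then $O\subset B$ a.e. by symmetry. Hence the support $B'$ of $\pi|_B$ is open and closed and equals $B$ a.e. Moreover, no chord joins $B'$ to $B''=\partial\Omega\setminus B'$.

Suppose $B''\ne\emptyset$. Since $\Omega$ is connected, some point of $\Omega$ is equidistant from the disjoint compact sets $B'$ and $B''$. The largest open ball in $\Omega$ centred there is tangent to $\partial\Omega$ at a point of each. These two points form a chord, a contradiction. So $B'=\partial\Omega$, and $G$ has full measure.

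This completes the proofs of Proposition 4 and Theorem 1. ∎

## 6. Proofs of Theorems 2 and 3

Since $\Psi=S(1)\Psi+K(1)\Psi$, estimate (5) gives
$$\sigma_\Psi(t)-\sigma_\Psi(t+1)\le C\omega(t),\qquad\sigma_\Psi\le C\bar\omega.\tag{17}$$
Below, $\phi$ denotes the function in (13) associated with $\Psi$.

### Proof of Theorem 2

The wall is of class A with $\omega=(1+t)^{-p}$. Normalize $\|f\|_{X_p}=1$, so that $\sigma_f\le C\omega$, and put $g=f-\langle f\rangle\Psi$.

The integral $\int\phi\,d\mu$ is the stationary mean number of collisions per unit time, which is finite by (12). Since $\phi=HM_0\phi$, it follows that $\int\phi\,\tau^p\,d\mu<\infty$. So $\sigma_\Psi(t)=\int\phi\,(\tau-t)_+\,d\mu$ is $o(t^{1-p})$, and it is integrable because $p\ge2$. Applying (2) to $\nu-\Psi$ gives $\sum_j\|r(j)\|<\infty$.

We now estimate the right side of (10).

- By (9), the terms with $i\le t/2$ total at most $C\omega(t)\sum_i(i+1)\beta_i\le C\omega(t)\sum_i\sigma_g(i)\le C\omega(t)$.
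- For $i>t/2$ we have $\beta_i\le C\omega(t)$ by (17), and $\|r(t-i)-r(t)\|\le2\|r(t-i)\|$ since $\|r\|$ is nonincreasing. These terms also total at most $C\omega(t)$.
- The last term is at most $C(1+t)^{2-2p}\le C\omega(t)$.

Also $\|(I-\Pi)S(t)f\|\le C\omega(t)$, and $S(t)\Psi=1_{t_->t}\Psi$ by (13). This proves the first assertion. The second follows from $\|(1_{t_->t}-\sigma_\Psi)\Psi\|=2\sigma_\Psi(1-\sigma_\Psi)$ and $\sigma_\Psi^2=O(t^{-p})$. ∎

### Proof of Theorem 3

We first record two estimates. Suppose $\sigma_h(j)-\sigma_h(j+1)\le C\omega(j)$ for all $j$. Then $\sigma_h(j)\le C(1+j)^{-d}$, and $\sigma_h(j)-\sigma_h(t)\le C(1+t-j)\omega(t)$ for $t/2<j\le t$. Splitting the sum in $\mathcal E_h$ at $t/2$ and using $d\ge2$ gives
$$\mathcal E_h(t)=O(t^{-d-1}).\tag{18}$$
By (17), this holds for $h=\Psi$.

Second, for any $h\in L^1$ and any set $B$, the triangle inequality on $B$ and on $B^c$ gives
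$$0\le\|h\|+|\langle h\rangle|-\|(I-\Pi)h\|\le2\int_{B^c}|h|+2\|h\|\int_B\Psi.\tag{19}$$
Apply this to $S(t)h$ with $B=\{|v|\le t^{-1/2}\}$. If $\sigma_h=O(t^{-d})$, then (1) yields
$$\|(I-\Pi)S(t)h\|=\sigma_h(t)+|\langle S(t)h\rangle|+o(t^{-d}).\tag{20}$$

**(i)** By (1) and scaling in $v$, for $j\ge1$,
$$\sigma_f(j)-\sigma_f(j+1)\le C\big(j^{-d}-(j+1)^{-d}\big)\sup_{|v|\le\delta}|f|+Ce^{-c\delta j}\|f\|.$$
So (18) holds for $f$, hence for $g$, and $\sigma_g=O(t^{-d})$. Now apply (3).

**(ii)** The upper bound on $\sigma_\Psi$ is (17). Since $\phi=P\phi>0$ and $k$ is locally bounded below, there is a function $c(x)>0$ with $\phi(x,v)\ge c(x)$ for a.e. $(x,v)$ with $|v|\le1$. By (G3), for large $t$,
$$\sigma_\Psi(t)\ge\int\phi\,(\tau-t)_+\,d\mu\ge t\int_{\tau>2t}\phi\,d\mu\ge ct^{-d}.$$
If $f\in X_d$, then (1) and dominated convergence give $\sigma_f=o(t^{-d})$. Hence $\mathcal E_f=o(t^{-d})$. By (3) and (18), $U(t)g=-\langle f\rangle(I-\Pi)S(t)\Psi+o(t^{-d})$. Conclude with (20).

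**(iii)** In class B, (T) and (R) were proved uniformly over all incoming states. So Steps 1 and 4 give (5) and (6) for finite signed measures. Step 4 needs $\varphi_t\to0$ only a.e., because $Z_N$ always has a density. Section 3 then applies verbatim, with $\sigma_g(t)=\|S(t)|g|\|$. For a Dirac mass, (1) gives
$$\sigma_{\delta_{(x,v)}}(j)\le Ce^{-cj|v|}\le C(1+|v|^{-1})^{d+1}\omega(j).$$
Now use (2) and $\omega*\omega\le C\omega$.

**(iv)** For constant $\theta$, the kernel satisfies the reciprocity relation $k(x,v,u)M(u)=k(x,-u,-v)M(v)$ [CL]. Apply it at each diffuse collision in the collision series. With $\check f(x,v)=f(x,-v)$, this gives
$$U(t)f(x,v)=M(v)\,\mathbf E\big[(\check f/M)(\xi_t)\ \big|\ \xi_0=(x,-v)\big]\quad\text{a.e.}\tag{21}$$
In particular $\Psi=M/|\Omega|$.

The substitution $w=tv$ in (1) and dominated convergence give $t^d\sigma_g(t)\to\int A|g_0|$ and $t^d\langle S(t)g\rangle\to\int Ag_0$. The stated limit follows from (i) and (20).

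If $|f|\le CM$, then (21), and (2) applied to the measure $\delta_{(x,-v)}-\Psi$, give
$$|U(t)g(x,v)|\le CM(v)\,\|U(t)\delta_{(x,-v)}-\Psi\|\le CM(v)\sum_{j\le t}\omega(t-j)\big[e^{-cj|v|}+(1+j)^{-d}\big].$$
Integrating against $e^{\vartheta|v|^2}dv$ gives $C\sum_j\omega(t-j)(1+j)^{-d}=O(t^{-d})$, which is (4).

Now let $a=r_\perp=r_\parallel=1$. By (G3), each new flight lasts longer than $1$ with conditional probability at least some $c>0$. So (12) holds, even for variable $\theta$. For constant $\theta$ we have $k=cM$. In (21) at $t=1$, the paths with a collision therefore contribute at most $CM(v)\int|u|\sup_x|f(x,u)|\,du$. The remaining term is bounded and supported in $\{|v|\le D\}$. So $|U(1)f|\le CM$, and the previous case applies.

**(v)** Let $\lambda(x,t)=\int_{\tau(x,v)>t}k(x,v)|v\cdot n|\,dv$. By scaling, $\lambda(x,t)\le C\omega(t)$ and $t^{d+1}\lambda(x,t)\to b(x)$. By (12) and (2),
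$$\int_n^{n+1}\!\!\int_{\partial\Omega}|F|\le C\|U(n)g\|\le C\omega(n).$$

Fix an integer $L>D/\delta$ and put $h=U(L)g$. Then $h(z,s)=k(z)F(L-s,x)1_{s<L}$, so
$$\sigma_h(t)=\int_0^L\!\!\int_{\partial\Omega}|F(s,x)|\,\lambda(x,t+L-s)\,\pi(dx)\,ds.$$
The same formula without absolute values gives $\langle S(t)h\rangle$. By dominated convergence and (19) with $B=\{t_->t\}$,
$$t^{d+1}\|(I-\Pi)S(t)h\|\longrightarrow c_L:=\int_0^L\!\!\int b|F|+\Big|\int_0^L\!\!\int bF\Big|.$$
Moreover,
$$\sum_j\sigma_h(j)\le C\sum_{n<L}\omega(n)\,\bar\omega(L-n-1)=:\varepsilon_L,$$
and $\varepsilon_L\to0$ as $L\to\infty$.

In $\mathcal E_h(t)$, the terms with $j\le t/2$ total at most $C\varepsilon_Lt^{-d-1}$. Since $t^{d+1}\sigma_h(t)$ converges, the quantity $t^{d+1}[\sigma_h(j)-\sigma_h(t)]$ is bounded for $t/2<j\le t$, and tends to $0$ when $t-j$ stays bounded. So the terms with $j>t/2$ total $o(t^{-d-1})$. The term $\bar\omega(t)\sigma_h(t)$ is also $o(t^{-d-1})$. By (3),
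$$\limsup_{t\to\infty}\big|\,t^{d+1}\|U(t+L)g\|-c_L\big|\le C\varepsilon_L.$$
Letting $L\to\infty$ finishes the proof. ∎

### Remark: stretched exponential rates

[LM] ask whether $N_H=\infty$ gives stretched exponential convergence, for instance when $f$ vanishes near $v=0$. For such $f$ and $a\equiv1$, restricting $U(t)g$ to $\{t_->t\}$ gives $\|U(t)g\|\ge|\langle f\rangle|\sigma_\Psi(t)$ for large $t$.

Take Lebesgue measure and $k=c\exp(-\log^2|v|)$. Then $N_H=\infty$, $\Psi$ is proportional to $k$, and $\sigma_\Psi(t)\ge\exp(-C\log^2t)$ for large $t$. So the answer is negative in general.

It is positive in class A with $\omega=e^{-ct^\gamma}$, since (8) and (9) then give $\|U(t)g\|\le C\bar\omega(t)$.

## References

[AG] K. Aoki, F. Golse, *On the speed of approach to equilibrium for a collisionless gas*, Kinet. Relat. Models 4 (2011).

[B1] A. Bernou, *A semigroup approach to the convergence rate of a collisionless gas*, Kinet. Relat. Models 13 (2020); arXiv:1911.03228.

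[B2] A. Bernou, *Convergence towards the steady state of a collisionless gas with Cercignani–Lampis boundary condition*, arXiv:2106.06284.

[BF] A. Bernou, N. Fournier, *A coupling approach for the convergence to equilibrium for a collisionless gas*, arXiv:1910.02739.

[CL] C. Cercignani, M. Lampis, *Kinetic models for gas–surface interactions*, Transport Theory Statist. Phys. 1 (1971).

[CNW] J. Chover, P. Ney, S. Wainger, *Functions of probability measures*, J. Analyse Math. 26 (1973).

[E] S. N. Evans, *Stochastic billiards on general tables*, Ann. Appl. Probab. 11 (2001).

[G] S. Gouëzel, *Sharp polynomial estimates for the decay of correlations*, Israel J. Math. 139 (2004).

[I] S. Isola, *On the rate of convergence to equilibrium for countable ergodic Markov chains*, arXiv:math/0308018.

[JK] J. Jin, C. Kim, *Damping of kinetic transport equation with diffuse boundary condition*, arXiv:2011.11582.

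[K] H.-W. Kuo, *Equilibrating effect of Maxwell-type boundary condition in highly rarefied gas*, J. Stat. Phys. 161 (2015).

[KLT] H.-W. Kuo, T.-P. Liu, L.-C. Tsai, *Free molecular flow with boundary effect*, Comm. Math. Phys. 318 (2013).

[LM] B. Lods, M. Mokhtar-Kharroubi, *Convergence rate to equilibrium for collisionless transport equations with diffuse boundary operators: a new tauberian approach*, arXiv:2104.06674.

[LMR] B. Lods, M. Mokhtar-Kharroubi, R. Rudnicki, *Invariant density and time asymptotics for collisionless kinetic equations with partly diffuse boundary operators*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020).

[PR] K. Pichór, R. Rudnicki, *Continuous Markov semigroups and stability of transport equations*, J. Math. Anal. Appl. 249 (2000).

[S] O. Sarig, *Subexponential decay of correlations*, Invent. Math. 150 (2002).

[TAG] T. Tsuji, K. Aoki, F. Golse, *Relaxation of a free-molecular gas to equilibrium caused by interaction with vessel wall*, J. Stat. Phys. 140 (2010).
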